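\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title[Strong-disorder renormalization with long-range couplings]{Strong-disorder renormalization with long-range couplings: Dynamical exponent, cluster moments, and infinite-order transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyze the strong-disorder renormalization group, with the maximum rule, for the random transverse-field Ising model on $\Z^d$ with couplings that decay like $|x-y|^{-\alpha}$. For every $d\ge1$ and $\alpha>d$, we prove that the dynamical exponent produced by this scheme varies continuously in the paramagnetic phase and equals $\alpha$ at the critical point, and that critical clusters have fractal dimension zero. This confirms predictions of Juh\'asz, Kov\'acs and Igl\'oi. We also determine the order of the transition, for which both a jump and a smooth onset have been proposed: the magnetization of the scheme vanishes faster than any power of the distance to the critical point. The disorder need not be strong, and the distributions used in the numerical studies are covered.
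\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent The long-range random transverse-field Ising model is given by the Hamiltonian
\begin{equation}\label{eq:ham}
\mathcal H=-\sum_{\{x,y\}}J_{xy}\,\sigma^3_x\sigma^3_y-\sum_x h_x\,\sigma^1_x ,
\end{equation}
where $x,y\in\Z^d$, the $h_x>0$ and $J_{xy}>0$ are independent random variables, and $J_{xy}$ is of order $|x-y|^{-\alpha}$ with $\alpha>d$. Most of what is believed about its quantum phase transition comes from the \emph{strong-disorder renormalization group} (SDRG), which eliminates the terms of \eqref{eq:ham} one at a time, in decreasing order of strength. The method goes back to \cite{MDH} and was solved for the nearest-neighbor chain by Fisher \cite{Fisher}. It was extended to higher dimensions in \cite{MMHF} and to the disordered contact process in \cite{HIV}.

On the nearest-neighbor chain, the renormalized parameters stay independent. With long-range couplings they do not, even if $d=1$, and the scheme has been studied numerically or through further approximations. In this paper we treat the scheme itself as a random process and determine its critical behavior. We begin by defining it.

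\subsection{The environment}
We work with logarithms. Let $h_x=e^{-b_x}$ and $J_{xy}=e^{-\zeta_{xy}}$, where
\[
b_x=\la+\omega_x,\qquad \zeta_{xy}=\alpha\log|x-y|+\eta_{xy}.
\]
Here $|\cdot|$ is the Euclidean norm, $\la\in\R$ is the control parameter, and $(\omega_x)$ and $(\eta_{xy})$ are independent families of i.i.d.\ variables in $[0,\infty)$. We call $b_x$ the \emph{field} at $x$ and $\zeta_{xy}$ the \emph{cost} of the edge $xy$. Their law is denoted by $\P_\la$, or simply $\P$. The law of $\eta$ is arbitrary. Throughout, we assume that there are $\kappa<\infty$ and $\theta_1>d/\alpha$ with
\begin{gather}
\P(\omega_0>t+u)\ge e^{-\kappa u}\,\P(\omega_0>t)\qquad\text{for all } t\in\R,\ u\ge0, \label{eq:A1}\\
\E[e^{\theta_1\omega_0}]<\infty. \label{eq:A2}
\end{gather}
By \eqref{eq:A1}, $\omega_0$ has no atoms. In \cite{JKI15,KJI16}, the variables $h_x$ and $J_{xy}|x-y|^\alpha$ are uniform on $(0,e^{-\la}]$ and $(0,1]$. Then $\omega_0$ is a standard exponential variable, and both conditions hold for every $\alpha>d$.

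We fix $K\ge0$ with $\P(\eta_{xy}\le K)\ge\frac12$ and call an edge \emph{good} if $\eta_{xy}\le K$.

\subsection{The decimation rules}\label{sec:rules}
Let $\La\subset\Z^d$ be finite. At the start, each site of $\La$ is a \emph{cluster}. At each step, let $\Ga$ be the smallest of all current fields and costs. We call $\Ga$ the \emph{level} of the step.
\begin{itemize}
\item If $\Ga=\zeta_{CC'}$, then $C$ and $C'$ are replaced by the cluster $C\cup C'$. It has field $b_C+b_{C'}-\Ga$, and cost $\min(\zeta_{CD},\zeta_{C'D})$ to any other cluster $D$.
\item If $\Ga=b_C$, then $C$ is removed, and each remaining cost $\zeta_{DD'}$ is replaced by $\min(\zeta_{DD'},\,\zeta_{DC}+\zeta_{CD'}-\Ga)$.
\end{itemize}
The use of minima, which are maxima in terms of $J$, is known as the \emph{maximum rule}. The procedure ends when no cluster is left.

Let $\tau_\La(x)$ be the level at which the cluster of $x$ is removed, and let $T(\La)=\max_x\tau_\La(x)$. The number $e^{-T(\La)}$ is the value that the scheme assigns to the energy gap. For $\La_L=\{1,\dots,L\}^d$, we write $T_L=T(\La_L)$, and we let $\mu_L$ be the largest size, or \emph{moment}, of a cluster formed in $\La_L$. We will see that $\tau_\La(x)$ is nondecreasing in $\La$. The \emph{magnetization} is the density of sites that are never removed:
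\[
m(\la)=\P_\la(\tau(0)=\infty),\qquad\text{where }\tau(x)=\sup_\La\tau_\La(x).
\]

\subsection{Predictions and related results}
\subsubsection*{The long-range scheme}
Juh\'asz, Kov\'acs and Igl\'oi studied these rules in dimensions one \cite{JKI14}, two \cite{JKI15} and three \cite{KJI16}. They combined simulations, extreme-value arguments and a simplified one-dimensional model. They predicted that $T_L\approx z\log L$, with a \emph{dynamical exponent} $z$ that grows continuously to $\alpha$ as the critical point is approached. They also predicted that $\mu_L$ grows like a power of $\log L$ at criticality, and that the correlation length has an essential singularity.

There are conflicting predictions for the order of the transition. In \cite[Section IV.C]{KJI16}, an analysis of the flow under the maximum rule led to the conjecture that the magnetization jumps. For the long-range disordered contact process, which is treated with the same scheme, the order parameter has since been argued to vanish smoothly \cite{Smooth}. We know of no proof of any of these statements for the rules of Section~\ref{sec:rules}.

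\subsubsection*{Infinite-order transitions in other disordered systems}
The closest rigorous results that we know of concern models with a hierarchical or a directed structure. For the recursion of Derrida and Retaux \cite{DR}, an essential singularity with exponent $\frac12$ was proved in \cite{CDDHLS}. For directed polymers in dimension $d\ge3$, Lacoin \cite{Lac} proved that the transition has infinite order, and Junk and Lacoin \cite{JL} obtained stretched exponential bounds. Neither structure is available here. Clusters can be interlaced in space, and removed clusters keep affecting the costs between the remaining ones.

\section{Main results}

We prove three things, for all $d\ge1$ and $\alpha>d$.

\smallskip
$\bullet$ The magnetization has no jump, and the transition is of infinite order (Theorem~\ref{thm:order}).

$\bullet$ The dynamical exponent exists and equals $\alpha$ at criticality (Theorem~\ref{thm:z}).

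$\bullet$ Critical clusters have subpolynomial moments (Theorem~\ref{thm:mu}).

\smallskip
\noindent The proofs rest on two tools.

\smallskip
$\bullet$ We identify the scheme with the moat-growing algorithm of Goemans and Williamson \cite{GW} for prize-collecting Steiner trees. This is close to the description by ranges and shortest paths of Kov\'acs and Igl\'oi \cite{KI}. It shows that the scheme is monotone, and that the survival of a site is witnessed by a tree of a special kind, which we call \emph{taut}.

$\bullet$ We show that large taut trees are very unlikely (Proposition~\ref{prop:size}). To this end, we attach to the tree several rare clusters that almost achieve the optimal tail exponent. A large tree offers many places to do so, and the resulting gain in probability would beat that exponent. As in \cite{BCL}, the modified environments are told apart from the original one by counting rare clusters.

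\subsection{Order of the transition}
\begin{theorem}[Infinite order]\label{thm:order}
There is $\la_c\in\R$ such that $m(\la)=0$ for $\la\le\la_c$ and $m(\la)>0$ for $\la>\la_c$. For every $k>0$,
\[
\lim_{u\downarrow0}u^{-k}\,m(\la_c+u)=0.
\]
\end{theorem}

\subsection{Dynamical exponent and cluster moments}
\begin{theorem}[Dynamical exponent]\label{thm:z}
For every $\la$ there is $z(\la)\in(0,\infty]$ such that
\[
\frac{T_L}{\log L}\to z(\la)\ \text{ in probability},\qquad \lim_{t\to\infty}\frac1t\log\P_\la(\tau(0)\ge t)=-\frac d{z(\la)}.
\]
The function $z$ is continuous and nondecreasing on $(-\infty,\la_c]$. Moreover,
\[
z(\la)<\alpha\ \text{ for }\la<\la_c,\qquad z(\la_c)=\alpha,\qquad z(\la)=\infty\ \text{ for }\la>\la_c.
\]
\end{theorem}

The last result also shows that the critical window is wider than any negative power of $L$.

\begin{theorem}[Cluster moments]\label{thm:mu}
Let $\eps>0$ and $\la_L\le\la_c+L^{-\eps}$. Under $\P_{\la_L}$, we have $\log\mu_L/\log L\to0$ in probability. If also $\la_L\ge\la_c$, then $T_L/\log L\to\alpha$ in probability.
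\end{theorem}

\subsection{Plan of the paper}
Section~\ref{sec:comments} describes what remains open. Section~\ref{sec:tools} sets up the growth process and taut trees. Section~\ref{sec:theta} introduces the tail exponent $\theta$, which turns out to be $d/z$. The main estimate is proved in Section~\ref{sec:plant}, and Theorem~\ref{thm:order} is deduced from it in Section~\ref{sec:order}. Section~\ref{sec:griff} identifies the critical value of $\theta$ and proves Theorems~\ref{thm:z} and~\ref{thm:mu}. The Appendix shows that the growth process reproduces the decimation rules.

\section{Scope of the results and open questions}\label{sec:comments}

Our theorems concern the scheme of Section~\ref{sec:rules}, which is the object simulated in \cite{JKI14,JKI15,KJI16}. We do not prove the corresponding statements for the Hamiltonian \eqref{eq:ham} or for the contact process. As noted in \cite{KJI16}, the scheme is not expected to be asymptotically exact for these models.

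The proofs also give no rates. We do not determine the form of the essential singularity of $m$, and we do not obtain the predicted polylogarithmic growth of $\mu_L$. The first obstacle is that we have no bound on the term $o(s)$ in \eqref{eq:marker} below.

\section{Preliminary tools}\label{sec:tools}

\subsection{The growth process}
Let $G$ be a finite graph with fields $b_x\in\R\cup\{\infty\}$ and real edge costs $\zeta_{xy}$. We define a deterministic process indexed by the level $\Ga$, called the \emph{flow} on $G$.

Each vertex has a \emph{radius} $r_x(\Ga)$. An edge $xy$ is \emph{tight} if $r_x+r_y\ge\zeta_{xy}$, and the connected components of the graph of tight edges are called \emph{blocks}. Each block $B$ has a \emph{reserve} $q(B)\in[0,\infty]$. It is \emph{live} if $q(B)>0$ and \emph{dead} otherwise. As long as $\Ga$ is below all fields and costs, $r_x=\Ga/2$ and $q(\{x\})=b_x-\Ga$. The evolution is as follows.
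\begin{itemize}
\item In a live block, the reserve decreases at speed $1$ and all radii increase at speed $\frac12$.
\item In a dead block, nothing changes.
\item When blocks merge, their reserves are added.
\end{itemize}
There are finitely many merges and deaths. A vertex is \emph{awake} at $\Ga$ if $r_x(\Ga)=\Ga/2$, that is, if its block has been live at all earlier levels. By induction over the merges, every live block contains an awake vertex. Since $r_x\le\Ga/2$, an edge that is tight at level $t$ has cost at most $t$. In our environment, its length is then at most $e^{t/\alpha}$.

A finite subset of $\Z^d$ is always regarded as a complete graph. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:equiv}
Almost surely, the clusters that remain in $\La$ after all steps of level at most $\Ga$ are the sets of awake vertices of the live blocks at level $\Ga$. In particular, $\tau_\La(x)$ is the last level at which $x$ is awake.
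\end{lemma}

We use the last property to define $\tau_G(x)$ and $T(G)=\max_x\tau_G(x)$ for any $G$.

\begin{lemma}[Comparison]\label{lem:comp}\leavevmode
\begin{enumerate}
\item[(i)] Let $G'$ be obtained from $G$ by adding vertices or edges, raising fields, or lowering costs. Then at every level, $r'_x\ge r_x$ for $x\in G$, and $q'(B')\ge\sum_{B\subset B'}q(B)$ for each block $B'$ of $G'$. In particular, $\tau_{G'}\ge\tau_G$.
\item[(ii)] Let $\La,\La'$ be disjoint, and let $x\in\La$ and $x'\in\La'$ attain $T(\La)$ and $T(\La')$. Then $T(\La\cup\La')\ge T(\La)+T(\La')-\zeta_{xx'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim holds at very negative levels. As long as it holds, each block of $G$ lies in a block of $G'$. Consider an interval without merges or deaths, and suppose that $B'$ contains $j$ live blocks of $G$. If $j=0$, the old radii in $B'$ are constant and the sum is zero. If $j\ge1$, then $B'$ is live, all its radii grow, and the excess $q'(B')-\sum q(B)$ grows at speed $j-1$. (If $q'(B')=\infty$, the inequality for reserves is trivial.) At a merge, excesses are added. So the claim persists.

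(ii) Let $t_1\le t_2$ be the values $T(\La),T(\La')$. By (i), we may assume $\zeta_{xx'}<t_1$. Apply the argument above with $G'=\La\cup\La'$, and with $G$ the disjoint union of the two complete graphs. From level $\zeta_{xx'}$ on, $x$ and $x'$ share a block of $G'$. For this block, $j\ge2$ until $t_1$ and $j\ge1$ until $t_2$. Its reserve at level $t_2$ is therefore at least $t_1-\zeta_{xx'}$.
\end{proof}

\subsection{Taut trees}
For the flow on a tree, let $\deg B$ be the number of edges that leave the block $B$. The following degree count is the one used in the analysis of \cite{GW}.

\begin{lemma}\label{lem:balance}
Suppose that a tree with finite fields is a single block at level $t$, with reserve $q$. Then
\[
t+q=\sum_xb_x-\sum_e\zeta_e-\frac12\int_{-\infty}^t\sum_{B\text{ dead}}(\deg B-2)\,d\Ga .
\]
\end{lemma}

\begin{proof}
Let the tree have $n$ vertices, let $\Ga_0\le t$ be below all fields and costs, and let $N(\Ga)$ be the number of live blocks. Then $q=\sum_xb_x-n\Ga_0-\int_{\Ga_0}^tN$. Following the two radii at the ends of each edge until it becomes tight, we get
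\[
\sum_e\zeta_e=(n-1)\Ga_0+\frac12\int_{\Ga_0}^t\sum_{B\text{ live}}\deg B\,d\Ga .
\]
The blocks form a tree, so $\frac12\sum_{\text{live}}\deg B=N-1-\frac12\sum_{\text{dead}}(\deg B-2)$. Combining the three identities gives the result.
\end{proof}

A \emph{pinned tree} $(\tr,P)$ is a finite tree $\tr$ with vertices in $\Z^d$, together with a nonempty set $P$ of vertices, called \emph{pins}. Its \emph{pinned flow} is the flow on $\tr$ in which the fields of the pins are set to $\infty$. Its \emph{level} is the first level at which this flow has a single block. It is \emph{taut} if no dead block of the pinned flow ever has degree one. Using the pinned flow, define
\begin{gather*}
H(\tr,P)=\frac12\int_\R\sum_{B\text{ dead}}(\deg B-2)\,d\Ga,\\
Q(\tr,P)=\sum_{x\in\tr\setminus P}b_x-\sum_{e\in\tr}\zeta_e-H(\tr,P),\qquad W(\tr,P)=Q(\tr,P)+\sum_{x\in P}b_x .
\end{gather*}
For a taut tree, $H\ge0$. Tautness, the level and $Q$ do not depend on the fields of the pins.

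\begin{lemma}\label{lem:taut}
Let $(\tr,P)$ be a pinned tree of level at most $t$.
\begin{enumerate}
\item[(i)] If all pins are awake at $t$ in the ordinary flow on $\tr$, then $T(\tr)\ge W\ge t$. In every case, $Q\ge-(|P|-1)t$.
\item[(ii)] If the tree is taut, it remains so when fields are raised or pins are added. Neither $H$ nor the level increases. In particular, $W$ does not decrease.
\item[(iii)] Suppose that $\tr$ is the union of two subtrees that share only one vertex, which is a pin. Then $Q$ is the sum of their values of $Q$, the level is the larger of their levels, and $\tr$ is taut if and only if both are.
\item[(iv)] There is a taut subtree with the same pins, the same value of $Q$, and level at most $t$.
\item[(v)] Let $P=\{x,y\}$, and let $\Ga_*$ be the level at which the pins first share a block. Then $Q(\tr,P)=Q(\tr_1,\{x\})+Q(\tr_2,\{y\})-\Ga_*$ for some disjoint subtrees $\tr_1,\tr_2$.
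\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the pins are awake at $t$, every block that contains a pin is live before $t$. So the ordinary and pinned flows have the same radii, blocks and dead blocks before $t$. Lemma~\ref{lem:balance} gives $W=t+q$, and clearly $T(\tr)\ge t+q$. For the second claim, give all pins the field $t$. They are then awake at $t$, and we obtain
\begin{equation}\label{eq:Qq}
Q=q-(|P|-1)t ,
\end{equation}
where $q\ge0$ is the reserve at level $t$ for this choice of fields.

(ii) By Lemma~\ref{lem:comp}(i), the new blocks are unions of old blocks, and new dead blocks are unions of old dead blocks. The quantity $\deg B-2=\sum_{x\in B}(\deg x-2)$ is additive, and it is nonnegative on the old dead blocks.

(iii) The block of the common pin is always live. Hence the two sides evolve independently, and each dead block lies in one side together with its boundary edges.

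(iv) Let $D$ be a dead block of degree one at some level. It contains no pin. It stays dead until its only boundary edge becomes tight, and then it contributes no reserve and no further edge. So deleting $D$ changes no radius or reserve in the rest of the tree. By \eqref{eq:Qq}, $Q$ is unchanged. Repeat this until the tree is taut.

(v) Delete an edge on the path from $x$ to $y$ that becomes tight at $\Ga_*$. Give both pins the field $t$. The deletion changes no radius before $t$, and it adds one live block during $[\Ga_*,t)$. So $q=q_1+q_2+t-\Ga_*$, and \eqref{eq:Qq} gives the claim.
\end{proof}

\begin{lemma}[Witnesses]\label{lem:witness}
Let $x$ be awake at $t$ in the flow on a finite graph $G$ with vertices in $\Z^d$. Then $G$ contains a taut tree $(\tr,\{x\})$ of level at most $t$ with $W\ge t$. This tree contains all awake vertices of the block of $x$ at level $t$, and $x$ is awake at $t$ in the ordinary flow on $\tr$.
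\end{lemma}

\begin{proof}
At each merge, select a minimal set of newly tight edges that joins the merging blocks. This gives a spanning tree of the block of $x$. Up to level $t$, the flow on this tree agrees with the flow on $G$, and also with the flow pinned at $x$. Prune the tree as in Lemma~\ref{lem:taut}(iv). The deleted sets were dead before $t$, so they contain no vertex that is awake at $t$. Finally, $W\ge t$ by Lemma~\ref{lem:taut}(i).
\end{proof}

\subsection{Cutting trees}
To \emph{split} a pinned tree at a vertex means to pin that vertex and to write the tree as a union of two subtrees that share only this vertex. By Lemma~\ref{lem:taut}(ii) and (iii), the pieces obtained by repeatedly splitting a taut tree are taut, and their levels are at most the level of the tree.

\begin{lemma}\label{lem:cut}
Consider a tree with $p$ pins, and let $N\ge1$ be an integer.
\begin{enumerate}
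\item[(i)] If the tree has at least $N$ edges, it can be split into pieces with between $N$ and $3N$ edges. If there are $j$ pieces, their numbers of pins add up to at most $p+2(j-1)$.
\item[(ii)] The tree can be split into at most $2p$ pieces with at most two pins each.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Root the tree. If it has more than $3N$ edges, take a deepest vertex with at least $N$ edges below it. Each branch below this vertex has at most $N$ edges, so some union of them has between $N$ and $2N$ edges. Split it off and repeat. Each split adds at most two to the total number of pins.

(ii) Assume $p\ge2$. Pin the branch points of the subtree spanned by the pins. This divides that subtree into at most $2p-3$ paths between pins. Assign each remaining branch of the tree to a path that it touches.
\end{proof}

\subsection{Two inequalities for product measures}
The first inequality compares different values of $\la$, at a price that depends only on the size of a witness.

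\begin{lemma}\label{lem:thin}
Let $(f_i)$ be a countable family of nonnegative functions of the environment. Suppose that each $f_i$ is nondecreasing in the fields and depends on at most $N$ of them. Then for $u\ge0$,
\[
\E_{\la+u}\big[\sup\nolimits_if_i\big]\le e^{\kappa uN}\,\E_\la\big[\sup\nolimits_if_i\big].
\]
\end{lemma}

\begin{proof}
Let $\xi_x$ be independent Bernoulli variables with mean $e^{-\kappa u}$, independent of the environment. Consider the variable that equals $\omega_x+u$ if $\xi_x=1$ and $-\infty$ otherwise. By \eqref{eq:A1}, it is stochastically smaller than $\omega_x$. So there is a copy $\omega'$ of $\omega$, independent of $\eta$, with $\omega'_x\ge\omega_x+u$ whenever $\xi_x=1$. For each $i$, we get $\E[\sup_jf_j(\omega',\eta)\mid\omega,\eta]\ge e^{-\kappa uN}f_i(\omega+u,\eta)$. Take the supremum over $i$, and then the expectation.
\end{proof}

The second is the functional van den Berg--Kesten--Reimer inequality of Goldstein and Rinott \cite{GR}. Let $(f_i)$ and $(g_j)$ be countable families of nonnegative functions of independent variables, where $f_i$ and $g_j$ depend on the finite sets of variables $I_i$ and $J_j$. Then
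\begin{equation}\label{eq:BKR}
\E\Big[\sup_{I_i\cap J_j=\emptyset}f_i\,g_j\Big]\le\E\big[\sup\nolimits_if_i\big]\,\E\big[\sup\nolimits_jg_j\big].
\end{equation}
It is stated in \cite{GR} for finitely many variables. It extends to countably many by monotone convergence, and to more factors by induction.

\section{Qualitative properties of the tail exponent}\label{sec:theta}

From now on, we set $\theta_c=d/\alpha$.

\subsection{Existence}
Let $\La,\La'$ be disjoint, and let $a=\alpha\log\operatorname{diam}(\La\cup\La')+K$. The edge $xx'$ in Lemma~\ref{lem:comp}(ii) is good with conditional probability at least $\frac12$, given the environments inside the two sets. Hence
\[
\P\big(T(\La\cup\La')\ge t+t'-a\big)\ge\tfrac12\,\P(T(\La)\ge t)\,\P(T(\La')\ge t').
\]
Apply this to a row of $j$ translates of $\La_L$, halving the row recursively. There are $j-1$ steps, and the step that produces a row of $i$ cubes has $a\le\alpha\log(iL\sqrt d)+K$. The terms $\log i$ add up to $O(j)$. So there is a constant $C_1=C_1(d,\alpha,K)$ such that, with $g(L)=\alpha\log L+C_1$,
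\begin{equation}\label{eq:super}
\P(T_{jL}\ge jv)\ge\Big(\tfrac12\,\P\big(T_L\ge v+g(L)\big)\Big)^j .
\end{equation}
We define
\begin{equation}\label{eq:theta}
\theta(\la)=\inf_{L\ge1,\ v>0}\ \frac1v\log\frac2{\P_\la(T_L\ge v+g(L))}\in[0,\infty).
\end{equation}
Write $\theta=\theta(\la)$. By definition,
\begin{equation}\label{eq:tail}
\P(T_L\ge v)\le2e^{-\theta(v-g(L))}\qquad\text{for all } L\ge1,\ v\in\R .
\end{equation}
Using \eqref{eq:super} for a pair $(L,v)$ that nearly attains the infimum, we obtain a matching lower bound in small cubes:
\begin{equation}\label{eq:marker}
\P\big(T_{\lceil s^2\rceil}\ge s\big)=e^{-\theta s+o(s)}\qquad\text{as } s\to\infty .
\end{equation}

\subsection{Monotonicity and a criterion for order}
\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item[(i)] The function $\theta$ is nonincreasing and left-continuous. It tends to $0$ as $\la\to\infty$, and $\theta(\la)\ge\theta_1$ for sufficiently negative $\la$.
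\item[(ii)] If $0<\theta(\la)<\theta_1$, then $\theta(\la+u)<\theta(\la)$ for all $u>0$.
\item[(iii)] If $\theta(\la)<\theta_c$, then $m(\la)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each term in \eqref{eq:theta} is nonincreasing in $\la$, and it is continuous by Lemma~\ref{lem:thin}. So $\theta$ is nonincreasing and upper semicontinuous, hence left-continuous. For large $\la$, the choice $L=1$, $v=\la-g(1)$ gives $\theta\le(\log2)/v$.

For the last claim, note that $\sum_{x\ne0}|x|^{-\alpha\theta_1}<\infty$ and that there are at most $4^n$ rooted plane trees with $n$ vertices. By \eqref{eq:A2} and Markov's inequality,
\begin{equation}\label{eq:trees}
\P_\la\Big(\text{some tree with $n$ vertices, containing $0$, has }\sum b_x-\sum\zeta_e\ge s\Big)\le(Ce^{\theta_1\la})^ne^{-\theta_1s}.
\end{equation}
If $T_{\lceil s^2\rceil}\ge s$, then Lemma~\ref{lem:witness} provides such a tree at some site of the cube, because $H\ge0$. For sufficiently negative $\la$ we can sum over $n$, and \eqref{eq:marker} gives $\theta\ge\theta_1$.

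(ii) By \eqref{eq:marker} and \eqref{eq:trees}, there is $c>0$ with the following property. With probability $e^{-\theta(\la)s+o(s)}$, some site of $\La_{\lceil s^2\rceil}$ is awake at $s$ and has a witness with at least $cs$ vertices. Raise all fields by $u$. By Lemma~\ref{lem:taut}(i) and (ii), this tree then has $T\ge W\ge(1+cu)s$. Comparing with \eqref{eq:tail}, we find $(1+cu)\theta(\la+u)\le\theta(\la)$.

(iii) This is the rare-region argument of \cite[Section III]{JKI15}. Place disjoint cubes $D_j$ of side $\lfloor ce^{j/\alpha}\rfloor$, $j\ge j_0$, next to each other along an axis. Take $c$ so small that good edges in $D_j\cup D_{j+1}$ have cost at most $j$. With positive probability, a given site $x_{j_0}\in D_{j_0}$ has field at least $j_0$.

Suppose that we have found $x_j\in D_j$ with $\tau_{D_j}(x_j)\ge j$. The cube $D_{j+1}$ contains $e^{\theta_cj+o(j)}$ disjoint cubes of side $(j+1)^2$. By \eqref{eq:marker}, each of them independently has probability at least $e^{-\theta j+o(j)}$ to contain a site that is awake at $j+1$ in that cube and has a good edge to $x_j$. Let $x_{j+1}$ be such a site. The failure probabilities are summable, so for large $j_0$ all steps succeed with positive probability. In any large volume, $x_j$ and $x_{j+1}$ are awake and share a block at level $j$. Thus $\tau(x_j)=\tau(x_{j+1})$ for all $j$, and $\tau(x_{j_0})=\infty$.
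\end{proof}

\section{Planting rare clusters}\label{sec:plant}

In this section, $\la$ is fixed and $\theta=\theta(\la)>0$. We set $c_0=\min(\theta/4,\,1/(2\alpha))$.

\subsection{A counting inequality}
Given $s\ge1$, tile $\Z^d$ by cubes of side $\ell=\lceil s^2\rceil$, called \emph{cells}. Fix a cube $\La$, a number $w$, and distances $\rho_1,\dots,\rho_k\ge1$. For a tuple $\mathbf x=(x_1,\dots,x_k)$ of distinct sites, let $A(\mathbf x)$ be the event that $\La$ contains
\begin{itemize}
\item a taut tree with pins $x_1,\dots,x_k$, level at most $s$ and $W\ge w$, and
\item distinct cells $B_1,\dots,B_k$, containing no vertex of the tree, such that $B_i$ lies in the ball of radius $\rho_i$ around $x_i$.
\end{itemize}

\begin{lemma}\label{lem:plant}
There is a constant $C_0$, independent of $k$, such that the following holds for $s\ge s_0(k)$. If $|\La|\le e^{c_0s}$, all $\rho_i\le e^{c_0s}$, and $w\le ks$, then
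\[
\sum_{\mathbf x}\P(A(\mathbf x))\le(e^s\rho_1\cdots\rho_k)^{C_0}\,e^{-\theta w}.
\]
\end{lemma}

The point of this bound is that the factor $e^{C_0s}$ does not grow with $k$.

\begin{proof}
Call a cell $B$ \emph{marked} if $T(B)\ge s$, and let $p$ be the probability of this event. By \eqref{eq:marker}, for $s\ge s_0(k)$,
\begin{equation}\label{eq:p}
p^k\ge e^{-\theta ks-s}\qquad\text{and}\qquad|\La|\,p\le e^{-\theta s/2}.
\end{equation}
Let $a_i=\alpha\log\rho_i+K$, which is at most $s$ for large $s$, and let $w'=ks+w-\sum_ia_i$. Let $A(\mathbf x,\mathbf B)$ be the event $A(\mathbf x)$ with the cells $\mathbf B=(B_1,\dots,B_k)$ prescribed.

\smallskip\noindent\emph{Step 1. Attaching marked cells.}
In each $B_i$, choose a site $y_i$ that attains $T(B_i)$, using only the environment inside $B_i$. Suppose that $A(\mathbf x,\mathbf B)$ occurs, and that for every $i$ the cell $B_i$ is marked, the edge $x_iy_i$ is good, and $b_{x_i}\ge a_i$. We claim that $T(\La)\ge w'$.

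Lemma~\ref{lem:witness} gives a taut tree in $B_i$, pinned at $y_i$, with level at most $s$ and $W\ge s$. Join these trees to the tree from $A(\mathbf x,\mathbf B)$ by the edges $x_iy_i$. By Lemma~\ref{lem:taut}(iii), the result is a tree pinned at all $x_i$ and $y_i$, with level at most $s$ and $W\ge w'$. In its ordinary flow, $y_i$ is awake at $s$ by Lemma~\ref{lem:comp}. The site $x_i$ is awake at $a_i$ and shares a block with $y_i$ by then, so it is also awake at $s$. The claim now follows from Lemmas~\ref{lem:taut}(i) and~\ref{lem:comp}.

The event $A(\mathbf x,\mathbf B)$ is increasing in the fields, by Lemma~\ref{lem:taut}(ii). It does not depend on the sites of the cells or on the edges that touch them. Using Harris' inequality for the events $\{b_{x_i}\ge a_i\}$, together with \eqref{eq:A1}, we obtain
\begin{equation}\label{eq:planted}
\P\big(\text{all $B_i$ are marked},\ T(\La)\ge w'\big)\ge\P(A(\mathbf x,\mathbf B))\,(p/2)^k\prod_ie^{-\kappa(a_i+|\la|)}.
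\end{equation}

\smallskip\noindent\emph{Step 2. Counting marked cells.}
Let $\mathcal N$ be the number of marked cells in $\La$. Sum \eqref{eq:planted} over the pairs $(\mathbf x,\mathbf B)$ that satisfy the distance constraints. A given set of $k$ cells occurs at most $k!\prod_i(3\rho_i)^d$ times. So the sum of the left-hand sides is at most this number times
\[
\E\Big[\binom{\mathcal N}k\mathbf 1_{\{T(\La)\ge w'\}}\Big]\le2^{8k}\,\P(T(\La)\ge w')+|\La|^k(|\La|p)^{8k},
\]
where we have separated the cases $\mathcal N\le8k$ and $\mathcal N>8k$. By \eqref{eq:tail}, the first term is at most $C\,2^{8k}e^{\theta s/2-\theta w'}$. By \eqref{eq:p}, the second is at most $e^{-3\theta ks}\le e^{-\theta w'}$. Dividing by $p^k$ and using \eqref{eq:p} again, we get
\[
\sum_{\mathbf x,\mathbf B}\P(A(\mathbf x,\mathbf B))\le C_k\,e^{s+\theta s/2}\,e^{-\theta w}\prod_i\rho_i^{\,d+\alpha(\kappa+\theta)}.
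\]
This proves the lemma, since $C_k\le e^s$ for large $s$.
\end{proof}

\subsection{Large taut trees are rare}
\begin{proposition}\label{prop:size}
Let $\delta,M>0$. For all large $t$, with probability at least $1-e^{-Mt}$, the cube $[-e^{Mt},e^{Mt}]^d$ contains no taut tree with at most five pins, level at most $t$, and at least $e^{\delta t}$ vertices.
\end{proposition}

\begin{proof}
Let $\La$ be the concentric cube of side about $e^{(M+1)t}$. Let $s=M't$, where the constant $M'\ge1$ is such that $|\La|$ and $\operatorname{diam}\La$ are at most $e^{c_0s}$. Then $\ell=O(t^2)$.

Consider a tree as in the statement, with $n\ge e^{\delta t}$ vertices. By Lemma~\ref{lem:taut}(i), it has $Q\ge-5t$ and $W\ge w:=-5(t+|\la|)$. Call a cell \emph{occupied} if it contains a vertex of the tree. Call it \emph{free} if it is not occupied but shares a face with an occupied cell.

\smallskip\noindent\emph{Case 1. There are at least $n^{1/4}$ free cells.}
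We can then find at least $n^{1/4}/(2d)$ pairs, each consisting of a vertex and a free cell within distance $2\sqrt d\,\ell$ of it, with all vertices and all cells distinct. Choose $k$ of these vertices that are not pins, and pin them. By Lemma~\ref{lem:taut}(ii), the tree is still taut, with level at most $t$ and $W\ge w$. To the $j\le5$ original pins, assign distinct cells near the boundary of $\La$.

Thus $A(\mathbf x)$ occurs for at least $(e^{\delta t/4}/(4d))^k$ tuples $\mathbf x$ of length $j+k$, where $\rho_i=\operatorname{diam}\La$ for $i\le j$ and $\rho_i=2\sqrt d\,\ell$ for $i>j$. By Markov's inequality and Lemma~\ref{lem:plant}, this has probability at most
\[
\exp\big(6C_0M't+5\theta t-k\delta t/4+o(t)\big).
\]
For a sufficiently large fixed $k$, this is $o(e^{-Mt})$.

\smallskip\noindent\emph{Case 2. There are fewer than $n^{1/4}$ free cells.}
In this case the position of the tree carries little information, and we use a fluctuation argument of the kind found in \cite{CCFS}. Let $U$ be the union of the occupied cells, so that $|U|\le n\ell^d$. After the free cells are deleted from the lattice of cells, $U$ is a union of connected components, each adjacent to a free cell. So $U$ is determined by the free cells and by which of their neighbors are occupied. For given $n$, the set $U$ and the set $P$ of pins can therefore be chosen in at most $\exp(Ctn^{1/4})$ ways.

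Fix $n$, $U$ and $P$. Let $A$ be the event that $U$ contains a taut tree with $n$ vertices, pins $P$ and level at most $t$. Let $A'$ be the same event with the additional condition $Q\ge cn^{3/4}-5t$, where $c=e^{-\kappa}/2$.

Modify the environment as follows. Independently for each $x\in U\setminus P$, with probability $\eps=n^{-1/4}$, replace $\omega_x$ by a new sample conditioned to exceed it. By \eqref{eq:A1}, each such replacement raises the field by at least $1$ with probability at least $e^{-\kappa}$. Suppose that $A$ occurs, and fix a tree that realizes it. With conditional probability at least $\frac12$, its fields increase by at least $cn^{3/4}$ in total. By Lemma~\ref{lem:taut}(ii), $A'$ then occurs in the modified environment.

Let $\varphi(u)=-\log\P(\omega_0>u)$. Then $\varphi(\omega_x)$ is a standard exponential variable, and a replacement adds an independent one to it. So the modified law has density $\prod_{x\in U\setminus P}(1-\eps+\eps\varphi(\omega_x))$, whose second moment is at most $(1+\eps^2)^{|U|}$. By the Cauchy--Schwarz inequality,
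\[
\tfrac14\,\P(A)^2\le\exp(n^{1/2}\ell^d)\,\P(A').
\]
The event $A'$ is independent of the fields of the pins. With probability at least $e^{-Ct}$, these fields are all at least $t$, and then $A'$ implies $T(\La)\ge cn^{3/4}-5t$ by Lemma~\ref{lem:taut}(i). So \eqref{eq:tail} gives $\P(A')\le\exp(Ct-\theta cn^{3/4})$.

Since $t$ and $\ell$ are $n^{o(1)}$, the sum of $\P(A)$ over $U$ and $P$ is at most $\exp(-c'n^{3/4})$ for some $c'>0$. The sum over $n\ge e^{\delta t}$ is $o(e^{-Mt})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

The next result carries Proposition~\ref{prop:size} over to slightly larger values of $\la$, at which $\theta$ may vanish.

\begin{proposition}\label{prop:window}
Suppose that $\theta(\la)>0$, and let $\delta\in(0,1)$ and $M>0$. For all large $t$ and all $\la'\le\la+e^{-\delta t}$, the following hold with $N=\lceil e^{\delta t}\rceil$.
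\begin{enumerate}
\item[(i)] With $\P_{\la'}$-probability at least $1-e^{-Mt}$, every taut tree $(\tr,\{0\})$ of level at most $t$ has at most $N$ vertices.
\item[(ii)] $\P_{\la'}(\tau(0)>t)\le e^{-(\theta_c-2\delta)t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By monotonicity, we may take $\la'=\la+e^{-\delta t}$.

(i) Consider such a tree with at least $N$ edges. We first extract a piece of moderate size near the origin. Let $V_n$ be the set of vertices within graph distance $n$ of $0$. Edges have length at most $e^{t/\alpha}$, so $|V_n|\le(2ne^{t/\alpha}+1)^d$. For large $t$, there is therefore $n\in[N,Nt^2]$ with
\[
|V_n\setminus V_{n-1}|\le|V_{n-1}|/N ,
\]
since otherwise $|V_n|$ would reach $2^{t^2-2}$ in this range.

Split off the parts of the tree outside $V_n$. We are left with a taut tree on $V_n$ with $E\ge N$ edges and at most $1+E/N$ pins. Split it into $j$ pieces as in Lemma~\ref{lem:cut}(i). Since $E\le3Nj$, the numbers of pins add up to at most $1+3j+2(j-1)$. So some piece has at most five pins. This piece is taut, has level at most $t$, has between $N$ and $3N$ edges, and lies within distance $Nt^2e^{t/\alpha}$ of the origin.

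For a fixed pinned tree of this size, being taut with level at most $t$ is an increasing event that depends on at most $3N$ fields. By Lemma~\ref{lem:thin}, the probability that such a piece exists is at most $e^{6\kappa}$ times as large under $\P_{\la'}$ as under $\P_\la$. Now apply Proposition~\ref{prop:size} with a larger value of $M$.

(ii) Let $D$ be a cube of side $\lfloor e^{(t-K)/\alpha}/\sqrt d\rfloor$. Its volume is of order $e^{\theta_ct}$, and its good edges have cost at most $t$. Let $k=\lceil t^2\rceil$. With probability at least $1-|D|^k2^{-k(k-1)/2}$, every set of $k$ sites of $D$ spans a good edge. Two sites of $D$ that are awake at $t$ and are joined by a good edge share a block. So on this event, in any finite volume, the sites of $D$ that are awake at $t$ belong to fewer than $k$ blocks.

By (i) and Lemma~\ref{lem:witness}, with probability at least $1-|D|e^{-Mt}$, each of these blocks has at most $N$ awake sites, simultaneously in all volumes. On both events, at most $kN$ sites of $D$ satisfy $\tau(x)>t$. By translation invariance,
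\[
\P_{\la'}(\tau(0)>t)\le\frac{kN}{|D|}+|D|^k2^{-k(k-1)/2}+|D|e^{-Mt}.
\]
Taking $M=3\theta_c$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Proposition~\ref{prop:window}(ii), $\theta(\la)>0$ implies $m(\la)=0$. By Lemma~\ref{lem:theta}(iii), $\theta(\la)<\theta_c$ implies $m(\la)>0$. Hence $\theta$ takes no value in $(0,\theta_c)$, and $m(\la)>0$ if and only if $\theta(\la)=0$.

Let $\la_c=\sup\{\la:\theta(\la)>0\}$. By Lemma~\ref{lem:theta}(i), $\la_c$ is finite, and left-continuity gives
\begin{equation}\label{eq:lower}
\theta(\la_c)\ge\theta_c .
\end{equation}
So Proposition~\ref{prop:window} applies at $\la_c$. With $t=\delta^{-1}\log(1/u)$, it gives $m(\la_c+u)\le u^{\theta_c/\delta-2}$ for small $u$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{The paramagnetic phase and proof of Theorems~\ref{thm:z} and~\ref{thm:mu}}\label{sec:griff}

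It remains to show that \eqref{eq:lower} is an equality. This will follow from a stability statement.

\begin{proposition}\label{prop:stable}
Suppose that $\theta_c<\gamma<\theta(\la)$. Then there are $u>0$ and $C<\infty$ such that $\P_{\la+u}(\tau(0)>t)\le Ce^{-\gamma t}$ for all $t$.
\end{proposition}

In the next three subsections, $\la$ and $\gamma$ are fixed as in this statement, and $\theta=\theta(\la)$.

\subsection{Trees with one pin}
The factor $e^{\theta g(L)}$ in \eqref{eq:tail} is too large for our purpose. A second use of Lemma~\ref{lem:plant} replaces it by a power of the number of vertices. Let $\pi(n,t,v)$ be the probability that there is a taut tree $(\tr,\{0\})$ with at most $n$ vertices, level at most $t$, and $W\ge v$.

\begin{lemma}\label{lem:one}
For every $\eps>0$, there is $C$ such that $\pi(n,t,v)\le Cn^Ce^{\eps t-(\theta-\eps)v}$ for all $n\ge1$ and $t,v\ge0$.
\end{lemma}

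\begin{proof}
Fix a large integer $k$ and let $\sigma=t+v+\log n$. We may assume that $\sigma$ is large. Let $s=M\sigma$, where $M\ge1$ is chosen below, and let $\rho=\sqrt d\,(n+3)\ell$. Every ball of radius $\rho$ around a site contains at least $n+3$ cells.

Let $E(y,z)$ be the event that there is a tree as in the definition of $\pi$ in which $y$ and $z$ are vertices with the smallest and the largest first coordinate. It depends only on the environment in the slab between $y$ and $z$. Also, $\pi\le\sum\P(E(y,z))$, where the sum is over $|y|,|z|\le ne^{t/\alpha}$.

Given $k$ such pairs $(y_i,z_i)$, define $o_1=0$ and $o_{i+1}+y_{i+1}=o_i+z_i+\lceil3\rho\rceil e_1$. The translates of the events $E(y_i,z_i)$ by $o_i$ depend on disjoint slabs. So with probability at least $2^{-k}\prod_i\P(E(y_i,z_i))$, they all occur and the edges from $o_i+z_i$ to $o_{i+1}+y_{i+1}$ are all good.

On this event, join the $k$ trees by these edges, and pin all the sites $o_i$, $o_i+y_i$ and $o_i+z_i$. By Lemma~\ref{lem:taut}(ii) and (iii), the result is taut, has level at most $s$, and has
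\[
W\ge w:=k\big(v-\alpha\log\lceil3\rho\rceil-K\big).
\]
It has between $k$ and $3k$ pins. We can assign to these pins distinct unoccupied cells within distance $\rho$, because each of the $k$ trees occupies at most $n$ cells and different trees are at least $3\rho$ apart. All of this takes place in a fixed cube $\La$ with $\log|\La|\le2d(1+1/\alpha)\sigma$. So we can choose $M$, independently of $k$, such that Lemma~\ref{lem:plant} applies.

The set of pins determines the sequence $(y_i,z_i)_{i\le k}$ up to $(3k)^{3k}$ choices. Summing over all sequences, we get
\[
(\pi/2)^k\le C_k\,(e^{M\sigma}\rho^{3k})^{C_0}\,e^{-\theta w}.
\]
Take $k$-th roots and use $\rho\le Cn\sigma^2$. The claim follows if $k>C_0M/\eps$.
\end{proof}

\subsection{Pieces with at most two pins}
Let $N$ be a large integer. In what follows, constants do not depend on $N$. For a set $P$ of one or two sites, let $F(P)$ be the supremum of $e^{\gamma Q(\tr,P)}$ over taut trees $(\tr,P)$ with at most $3N$ edges. Call such a tree \emph{big} if it has at least $\sqrt N$ edges, and let $F_{\rm big}(P)$ be the supremum over big trees. An empty supremum is $0$. Set
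\[
\chi=\sum_{P\ni0}\E_\la[F(P)],\qquad\chi_{\rm big}=\sum_{P\ni0}\E_\la[F_{\rm big}(P)].
\]

\begin{lemma}\label{lem:chi}
As $N\to\infty$, we have $\chi=O(N^C)$ for some $C$, and $\chi_{\rm big}=O(N^{-M})$ for every $M$.
\end{lemma}

\begin{proof}
Fix $\gamma'\in(\gamma,\theta)$.

\smallskip\noindent\emph{Step 1. High levels are unlikely.}
For an integer $t\ge0$, let $L_t$ be the event that some $x$ with $|x|\le3Ne^{(t+1)/\alpha}$ is the only pin of a taut tree with at most $3N$ edges, level at most $t$, and $W\ge t$. Since $\theta>\theta_c$, Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:Lt}
\P(L_t)\le N^Ce^{-ct}\qquad\text{for some } c>0.
\end{equation}
Suppose that a taut tree containing $0$, with at most $3N$ edges, has level in $(t,t+1]$, and that its pins share a block at level $t$. Then $L_t$ occurs. Indeed, the tree of blocks at level $t$ has a leaf without pins. By tautness this leaf is live, so it contains an awake vertex, and we can apply Lemma~\ref{lem:witness} inside it.

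\smallskip\noindent\emph{Step 2. One pin.}
Let $Y$ be the supremum of $Q(\tr,\{0\})$ over all trees with at most $3N$ edges. By Lemma~\ref{lem:taut}(iv), it is enough to consider taut ones. We sort them by level and use Step 1, Lemma~\ref{lem:one} and $W\ge Q-|\la|$. For $v\ge0$, this gives
\[
\P(Y>v)\le N^C\sum_{t\ge0}\min\big(e^{-ct},\ e^{\eps t-(\theta-\eps)v}\big).
\]
Choose $\beta\in(0,1)$ with $(1-\beta)\theta>\gamma'$, and bound the minimum by the geometric mean with weights $\beta$ and $1-\beta$. For small $\eps$, the sum converges and we get $\E[e^{\gamma'Y}]\le N^C$.

\smallskip\noindent\emph{Step 3. Two pins.}
Let $P=\{0,y\}$. The path between the pins has an edge of length at least $|y|/(3N)$, so $\Ga_*\ge\alpha\log(|y|/(3N))$. By Lemma~\ref{lem:taut}(v), \eqref{eq:BKR} and Step 2,
\[
\E\big[F(\{0,y\})^{\gamma'/\gamma}\big]\le N^C|y|^{-\alpha\gamma'}.
\]
Since $\alpha\gamma>d$, H\"older's inequality gives, for every event $G$,
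\begin{equation}\label{eq:holder}
\sum_{P\ni0}\E[F(P)\mathbf 1_G]\le N^C\,\P(G)^{1-\gamma/\gamma'}.
\end{equation}
This proves the bound on $\chi$.

\smallskip\noindent\emph{Step 4. Big trees.}
Let $t=\lceil M'\log N\rceil$, where $M'$ is a large constant. By the argument of Step 3, the trees with two pins and $\Ga_*>t$ contribute to $\chi_{\rm big}$ at most
\[
N^C\sum_{y\ne0}\min\big(e^{-\gamma t},\ (|y|/(3N))^{-\alpha\gamma}\big)\le N^{C'}e^{-(\gamma-\theta_c)t}.
\]
Consider any other big tree. If its level exceeds $t$, then $L_{t'}$ occurs for some $t'\ge t$, by Step 1. This has probability at most $N^Ce^{-ct}$ by \eqref{eq:Lt}. If its level is at most $t$, then it is a tree as in Proposition~\ref{prop:size} with $\delta=1/(3M')$ and $M=2$. Such a tree exists with probability at most $e^{-2t}$. Apply \eqref{eq:holder} to the union of these two events. The exponents $C$, $C'$ and $c$ do not depend on $M'$, which is arbitrary, so the lemma follows.
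\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}
Let $u=1/N$. By Lemmas~\ref{lem:taut}(ii) and~\ref{lem:thin}, passing from $\la$ to $\la+u$ multiplies $\chi$ and $\chi_{\rm big}$ by at most $e^{3\kappa}$. We now use these symbols for the values at $\la+u$, so that Lemma~\ref{lem:chi} still holds. By \eqref{eq:tail} with $L=1$, the constant $R=\max(1,\E_{\la+1}[e^{\gamma b_0}])$ is finite.

By Lemma~\ref{lem:witness} and Markov's inequality, it is enough to show that, for some $N$,
\[
S:=\E_{\la+u}\Big[\sup_{(\tr,\{0\})\text{ taut}}e^{\gamma W(\tr,\{0\})}\Big]<\infty .
\]
Trees with fewer than $N$ edges contribute at most $R\chi$.

Consider a taut tree with $E\ge N$ edges. Lemma~\ref{lem:cut}(i) splits it into $j\le E/N$ pieces, whose numbers of pins add up to at most $2j$. Lemma~\ref{lem:cut}(ii) splits these further into $J\le4E/N$ taut pieces $(\tr_i,P_i)$, each with at most two pins and at most $3N$ edges. For $N\ge64$, the pieces that are not big contain at most $J\sqrt N\le E/2$ edges. So at least $E/(6N)\ge J/24$ pieces are big. The set $P^*=\bigcup_iP_i$ has at most $J+1$ elements. By Lemma~\ref{lem:taut}(ii) and (iii),
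\[
W(\tr,\{0\})\le W(\tr,P^*)=\sum_{x\in P^*}b_x+\sum_{i=1}^JQ(\tr_i,P_i).
\]
The terms on the right, including the condition that each piece is taut, depend on disjoint sets of variables.

The pieces are arranged like the edges of a tree rooted at $0$, in which a piece with one pin is a pendant edge. There are at most $4^J$ such shapes, and at most $4^J$ ways to declare which pieces have one pin and which are big. Fix these data and the positions of the pins, and apply \eqref{eq:BKR}. Then sum over the positions, starting from the leaves. Since $\chi\ge1\ge\chi_{\rm big}$ for large $N$, we get
\[
S\le R\chi+R\sum_{J\ge1}\big(16R\,\chi\,\chi_{\rm big}^{1/24}\big)^J .
\]
By Lemma~\ref{lem:chi}, the series converges if $N$ is large.\qed

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:z}]
By \eqref{eq:marker} and a union bound,
\begin{equation}\label{eq:taulower}
\P_\la(\tau(0)\ge t)\ge e^{-\theta(\la)t+o(t)}\qquad\text{for every }\la .
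\end{equation}
In the setting of Proposition~\ref{prop:stable}, it follows that $\theta(\la+u)\ge\gamma$. Hence $\theta$ is right-continuous at every $\la$ with $\theta(\la)>\theta_c$. Since $\theta$ vanishes to the right of $\la_c$, \eqref{eq:lower} forces $\theta(\la_c)=\theta_c$. By Lemma~\ref{lem:theta}(ii), $\theta(\la)>\theta_c$ for $\la<\la_c$. Together with Lemma~\ref{lem:theta}(i), this shows that $z=d/\theta$ has the stated values, monotonicity and continuity.

The upper bound matching \eqref{eq:taulower} is given by Proposition~\ref{prop:stable} for $\la<\la_c$ and by Proposition~\ref{prop:window}(ii) for $\la=\la_c$. It is trivial for $\la>\la_c$.

If $a>z$, a union bound over the sites now gives $\P(T_L\ge a\log L)\to0$. If $0<a<z$, let $s=a\log L$. The cube $\La_L$ contains $L^{d+o(1)}$ disjoint cubes of side $\lceil s^2\rceil$. By \eqref{eq:marker}, each of them independently has $T\ge s$ with probability $L^{-a\theta+o(1)}$. Since $a\theta<d$, we get $\P(T_L\ge s)\to1$.
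\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Let $a>\alpha$ and $t=a\log L$. Take $\delta\in(0,1)$ so small that $a\delta\le\eps$ and $a(\theta_c-2\delta)>d$. Then $\la_L\le\la_c+e^{-\delta t}$, so Proposition~\ref{prop:window} applies at $\la_c$.

By part (ii) and a union bound, $T_L\le t$ with probability tending to one. On this event, Lemmas~\ref{lem:equiv} and~\ref{lem:witness} show that every cluster lies in a taut tree of level at most $t$, pinned at a single site of $\La_L$. By part (i) with $M>d/a$, all such trees have at most $\lceil L^{a\delta}\rceil$ vertices, with probability tending to one. Letting $\delta\downarrow0$ proves the first claim.

Since $a>\alpha$ was arbitrary, we also have the upper bound in the second claim. The lower bound follows from Theorem~\ref{thm:z} at $\la_c$ and monotonicity.
\end{proof}

\appendix
\section{Technical results}

\subsection{Proof of Lemma~\ref{lem:equiv}}
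The field of a current cluster $C$ is $\sum_{x\in C}b_x$ plus terms that do not involve these variables, and no other current field or cost involves them. There are finitely many possible histories, and $\omega_0$ has no atoms. So almost surely no field is ever tied with another field or with a cost. The order in which tied costs are treated does not affect the result.

In the flow, we carry out simultaneous merges one at a time, and before any death at the same level. The \emph{slack} of an edge $xy$ between different blocks is $\zeta_{xy}-r_x-r_y\ge0$. For live blocks $A\ne B$, let $\hat\zeta_{AB}-\Ga$ be the smallest total slack of a path of blocks from $A$ to $B$ whose intermediate blocks are all dead.

We prove the following by induction. The live blocks correspond to the current clusters as stated, the cluster of $B$ has field $\Ga+q(B)$, and the current costs $\zeta_{AB}$ of the scheme satisfy:
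\begin{enumerate}
\item[(a)] $\zeta_{AB}\le\hat\zeta_{AB}$;
\item[(b)] there is a chain of live blocks $A=A_0,\dots,A_j=B$ with $\sum_{i=1}^j(\hat\zeta_{A_{i-1}A_i}-\Ga)\le\zeta_{AB}-\Ga$.
\end{enumerate}
Initially $\hat\zeta=\zeta$, and the claim holds. There are four kinds of change.

\emph{The level increases.} The quantities $\Ga+q(B)$ and $\hat\zeta_{AB}$ are constant. In (b), the left-hand side decreases at least as fast as the right-hand side. If a field of the scheme reaches $\Ga$, the corresponding block dies. If a cost reaches $\Ga$, then by (b) the two blocks are joined by tight edges and merge at this level. So no step of the scheme is missed.

\emph{Two live blocks merge.} Then $\hat\zeta_{AB}=\Ga$, so $\zeta_{AB}=\Ga$ by (a) and (b). The scheme merges the two clusters, and the new field is $\Ga+q(A)+q(B)$. Both $\zeta$ and $\hat\zeta$ are updated by taking minima, which preserves (a) and (b).

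\emph{A block $B$ dies.} Its cluster has field $\Ga$ and is removed. Both $\zeta$ and $\hat\zeta$ are updated by the second decimation rule, which preserves (a). For (b), concatenate two chains at $B$ if the new cost passes through $B$. Then delete each occurrence of $B$ from the chain, which does not increase the sum.

\emph{A live block $A$ absorbs a dead block $D$.} The scheme does nothing. As there are no ties, $D$ died at an earlier level, so its vertices are not awake. The reserve of $A$ and the values $\hat\zeta_{AB}$ are unchanged. The other values of $\hat\zeta$ can only increase, so (a) is preserved. A path through $D$ can be cut at the enlarged block $A$ without increasing its total slack. Inserting $A$ into the chains therefore preserves (b).\qed

\end{document}
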